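\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Qco}{Qco}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tF}{\widetilde{\mathcal{F}}}
\newcommand{\tC}{\widetilde{\mathcal{C}}}
\newcommand{\dgF}{dg\widetilde{\mathcal{F}}}
\newcommand{\dgC}{dg\widetilde{\mathcal{C}}}
\newcommand{\inj}{\textnormal{-inj}}
\newcommand{\cof}{\textnormal{-cof}}
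\newcommand{\cell}{\textnormal{-cell}}

\begin{document}

\title[Resolutions of a generator and the flat model structure]
{Resolutions of a generator and the flat model structure on
quasi-coherent sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Gillespie's theorem that complexes of
quasi-coherent sheaves on a quasi-compact semi-separated scheme carry a
cofibrantly generated monoidal flat model structure. The generating trivial
cofibrations are written down from left resolutions of a single generator.
These resolutions form a set for a formal reason, so flat complexes never
have to be decomposed into small pieces. The only input from homotopy theory
is the small object argument, with the usual recognition theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

On a scheme $X$ the tensor product has to be derived with flat resolutions,
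since projective ones are seldom available. Gillespie
\cite[Theorem~6.7]{Gi06} showed that flat resolutions belong to a model
structure. If $X$ is quasi-compact and semi-separated, then $\Ch(\Qco(X))$
is a cofibrantly generated monoidal model category in which the weak
equivalences are the homology isomorphisms, the cofibrations are the
monomorphisms with dg-flat cokernel, and the fibrations are the epimorphisms
with dg-cotorsion kernel. We reprove this result in full as
Theorem~\ref{thm-main}.

The delicate point is to find a \emph{set} of generating trivial
cofibrations. Gillespie writes each flat complex as a transfinite extension
of small ones. To cut out the small exact subcomplexes he uses Kaplansky
classes and keeps track of presentability ranks. He then builds two complete
cotorsion pairs of complexes, proves them compatible, and applies Hovey's
correspondence \cite{Ho02}. Estrada, Guil Asensio, Prest and Trlifaj
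\cite{EGPT} and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{St13,St14} streamlined and
generalized this plan, with the Hill lemma doing the decomposition. One can
also obtain a generating set abstractly, from Smith's theorem and the
accessibility of the class of homology isomorphisms \cite{Be,CD}.

None of these tools is needed. Take a flat generator $G$ such that
$\Ext^1(G,-)$ detects cotorsion sheaves. It turns out that the generating
trivial cofibrations have only one serious job: for an exact complex $C$,
they must force each map $f\colon G\to Z_0C$ to lift to $C_1$. Now $f$
extends, one degree at a time, to a chain map from an exact complex
\[
P=(\cdots\to P_2\to P_1\to G\to 0)
\]
whose terms are sums of copies of $G$, and a null-homotopy of this chain map
provides the lift. The complex $P$ depends on $f$. But we may index the
summands of $P_{n+1}$ by \emph{distinct} maps $G\to Z_nP$, and then only a
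set of complexes $P$ can occur, whatever $C$ and $f$ are. With this set in
hand the model structure follows directly from the recognition theorem. The
one cardinality estimate left in the proof is the classical one for a single
flat sheaf.

We have not found this construction of the flat model structure in the
literature, but its ingredients have clear sources. Indexing by subsets of
$\Hom(G,M)$ is the device of Saor\'{\i}n and \v{S}\v{t}ov\'{\i}\v{c}ek
\cite{SS} for testing the vanishing of $\Ext^1$; we iterate it. The closest
relative of Section~\ref{sec-model} is the work of Cisinski and D\'eglise
\cite{CD}, who feed a set of acyclic complexes into the recognition theorem
to get a model structure with degreewise split cofibrations. They take that
set from hypercovers in the case of a site, and from Smith's theorem in
general. Small one-sided acyclic complexes also serve as tests in the
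construction of K-injective resolutions in \cite{Stacks}. The treatment of
cofibrations and of the tensor product by filtering with spheres follows
Gillespie and Hovey \cite{Gi04,Gi06,Ho02}. The two facts about flat sheaves
that Gillespie quotes from \cite{AJL,EE,Mu} are proved here, by versions of
the known arguments.

Section~\ref{sec-prelim} fixes the definitions and the result we quote.
Section~\ref{sec-test} constructs the complexes $P$.
Sections~\ref{sec-model} and~\ref{sec-monoidal} give the model structure and
its compatibility with tensor products in a Grothendieck category.
Section~\ref{sec-qco} treats quasi-coherent sheaves, and
Section~\ref{sec-other} records other cases.

\section{Preliminaries}\label{sec-prelim}

Let $\cG$ be a Grothendieck category. Differentials in $\Ch(\cG)$ lower
degree, $Z_nY$ denotes the cycles of $Y$, and $\Sigma$ is the shift. The
sphere $S^n(A)$ is $A$ placed in degree $n$, and the disk $D^n(A)$ is
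$A\xrightarrow{1}A$ in degrees $n$ and $n-1$. Thus $D^n$ and $S^n$ are left
adjoint to $Y\mapsto Y_n$ and $Y\mapsto Z_nY$. A chain map $Y\to C$ is
null-homotopic if and only if it extends along the monomorphism
$Y\to\Cone(1_Y)$, whose cokernel is $\Sigma Y$. Equivalently, it lifts along
the epimorphism $\Sigma^{-1}\Cone(1_C)\to C$, whose kernel is
$\Sigma^{-1}C$.

A \emph{transfinite extension} of objects from a given class is the union of
a continuous well-ordered chain of subobjects, starting at $0$, whose
successive quotients lie in that class. Extensions and direct sums are
special cases. Fix a class $\cF\subseteq\cG$ closed under transfinite
extensions and direct summands, and put
\[
\cC=\{\,C\in\cG : \Ext^1(F,C)=0\text{ for all }F\in\cF\,\}.
\]

\begin{definition}[{\cite[Definition~3.3]{Gi04}}]\label{def-classes}
The class $\tF$ (resp.\ $\tC$) consists of the exact complexes with cycles in
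$\cF$ (resp.\ $\cC$). The class $\dgF$ consists of the complexes $Y$ with
terms in $\cF$ such that every chain map from $Y$ to a complex in $\tC$ is
null-homotopic. The class $\dgC$ consists of the complexes $C$ with terms in
$\cC$ such that every chain map from a complex in $\tF$ to $C$ is
null-homotopic.
\end{definition}

All four classes are stable under shifts. Complexes in $\tF$ (resp.\ $\tC$)
have terms in $\cF$ (resp.\ $\cC$), by closure under extensions.

For a set $I$ of chain maps, $I\inj$ is the class of maps with the right
lifting property with respect to $I$, and $I\cof$ is the class of maps with
the left lifting property with respect to $I\inj$. The class $I\cell$
consists of the transfinite compositions of pushouts of maps in $I$. The
class $I\cof$ is closed under pushouts and transfinite compositions, and
$I\inj$ is closed under pullbacks. Let $W$ be the class of homology
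isomorphisms. Every object of the Grothendieck category $\Ch(\cG)$ is small
\cite[Proposition~3.10]{Be}, so the small object argument and the
recognition theorem \cite[Corollary~2.1.15 and Theorem~2.1.19]{Ho99} take
the following form.

\begin{fact}\label{fact-recognition}
Let $I$ and $J$ be sets of chain maps.
\begin{enumerate}
\item Every map in $I\cof$ is a retract of a map in $I\cell$.
\item If $J\cell\subseteq W\cap I\cof$ and $I\inj=W\cap J\inj$, then
$\Ch(\cG)$ has a model structure, cofibrantly generated by $I$ and $J$, with
weak equivalences $W$, cofibrations $I\cof$ and fibrations $J\inj$.
\end{enumerate}
\end{fact}

We also need a standard lifting property, due to Hovey.

\begin{lemma}\label{lem-lift}
Let $i\colon A\to B$ be a monomorphism of complexes with cokernel $Y$, and
let $p\colon M\to N$ be an epimorphism with kernel $C$. Suppose that
$Y\in\dgF$ and $C\in\tC$, or that $Y\in\tF$ and $C\in\dgC$. Then $i$ has the
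left lifting property with respect to $p$.
\end{lemma}

\begin{proof}
Any extension of $Y$ by $C$ splits in each degree, so it is the cone of a
chain map $\Sigma^{-1}Y\to C$. That map is null-homotopic, so the extension
splits.

Given a commutative square from $i$ to $p$, let $T=B\times_NM$. The square
embeds $A$ in $T$. The sequence $0\to C\to T/A\to Y\to0$ is exact, and
$T\cong B\times_Y(T/A)$. A splitting $Y\to T/A$ therefore pulls back to a
section $B\to T$ extending the embedding of $A$. Its composite with $T\to M$
is the required lift.
\end{proof}

\section{Test generators and test complexes}\label{sec-test}

This section contains the main idea. From here through
Section~\ref{sec-monoidal} we assume given an object $G$ of the following
kind.

\begin{definition}
A \emph{test generator} for $\cF$ is a generator $G$ of $\cG$ such that
$G\in\cF$ and such that $\Ext^1(G,C)=0$ implies $C\in\cC$.
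\end{definition}

\subsection{Standard epimorphisms}

A subset $\Lambda\subseteq\Hom(G,M)$ defines a map
$\bigoplus_{\lambda\in\Lambda}G\to M$ whose $\lambda$-th component is
$\lambda$. When this map is onto we call it a \emph{standard epimorphism}.
Each object is the target of only a set of these.

\begin{lemma}\label{lem-refine}
If $q\colon N\to M$ is an epimorphism, then some standard epimorphism onto
$M$ factors through $q$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the set of maps $G\to M$ that lift to $N$, and choose one
lift of each. The images of all maps $G\to N$ sum to $N$, so the images of
the members of $\Lambda$ sum to $M$.
\end{proof}

Let $K$ be the set of kernels $k\colon A\to\bigoplus_\Lambda G$ of the
standard epimorphisms onto $G$ itself. Each has cokernel $G$. Taking
$\Lambda=\{1_G\}$ shows that $0\to G$ belongs to $K$.

\begin{lemma}\label{lem-K}
If a map $p$ of $\cG$ has the right lifting property with respect to $K$,
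then $p$ is an epimorphism with kernel in $\cC$.
\end{lemma}

\begin{proof}
Lifting against $0\to G$ shows that $p$ is an epimorphism. If $C=\ker p$,
then $C\to0$ is a pullback of $p$ and has the same lifting property.
Consider an extension $0\to C\to N\to G\to0$. By Lemma~\ref{lem-refine}, a
standard epimorphism onto $G$ lifts to $u\colon\bigoplus_\Lambda G\to N$.
Let $k$ be the kernel of that epimorphism. Then $uk$ lands in $C$, so it
extends to $v\colon\bigoplus_\Lambda G\to C$. The map $u-v$ kills $k$ and
descends to a section $G\to N$. Hence $\Ext^1(G,C)=0$.
\end{proof}

\subsection{Test complexes}

\begin{definition}
A \emph{test complex} is an exact complex
\[
P=(\cdots\to P_2\to P_1\to P_0\to0)
\]
with $P_0=G$ in which $P_{n+1}\to Z_nP$ is a standard epimorphism for every
$n\geq0$.
\end{definition}

The test complexes form a set. Indeed, once kernels and direct sums are
chosen, $P$ is determined by its sequence of index sets
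$\Lambda_n\subseteq\Hom(G,Z_nP)$, and $Z_nP$ depends only on
$\Lambda_0,\dots,\Lambda_{n-1}$. By induction the possible initial segments
of each finite length form a set, and hence so do the sequences.

\begin{lemma}\label{lem-key}
Let $C$ be an exact complex. If every chain map from a shift of a test
complex to $C$ is null-homotopic, then $\Hom(G,C)$ is exact.
\end{lemma}

\begin{proof}
After shifting, it is enough to lift a given map $f_0\colon G\to Z_0C$ to
$C_1$. We extend $f_0$ to a chain map from a test complex $P$ with $P_0=G$.
Suppose that $P$ and the chain map are defined in degrees $\leq n$. Then
$f_n$ carries $Z_nP$ into $Z_nC$, and we have an epimorphism
\[
Z_nP\times_{Z_nC}C_{n+1}\longrightarrow Z_nP
\]
because $C$ is exact. By Lemma~\ref{lem-refine} some standard epimorphism
$P_{n+1}\to Z_nP$ factors through it. This defines $P_{n+1}$ and
$f_{n+1}\colon P_{n+1}\to C_{n+1}$. The resulting chain map has a
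null-homotopy $h$, and $f_0=dh_0$ since $P_{-1}=0$.
\end{proof}

\begin{lemma}\label{lem-tC}
A complex $C$ with terms in $\cC$ belongs to $\tC$ if $\Hom(G,C)$ is exact.
\end{lemma}

\begin{proof}
Every map $G\to Z_{n-1}C$ lifts to $C_n$, so $C$ is exact because $G$ is a
generator. The same lifting property, together with the long exact sequence
of $0\to Z_nC\to C_n\to Z_{n-1}C\to0$, embeds $\Ext^1(G,Z_nC)$ in
$\Ext^1(G,C_n)=0$.
\end{proof}

\section{The model structure}\label{sec-model}

We can now list the generating maps. Let $n$ range over the integers, $k$
over $K$, and $P$ over the test complexes, and put
\begin{align*}
I&=\{D^n(k)\}\cup\{S^{n-1}(G)\to D^n(G)\},\\
J&=\{D^n(k)\}\cup\{\Sigma^nP\to\Cone(1_{\Sigma^nP})\}.
\end{align*}
By Lemma~\ref{lem-K} and adjunction, a map in $I\inj$ or in $J\inj$ is an
epimorphism whose kernel has terms in $\cC$.

\begin{proposition}\label{prop-I}
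The class $I\inj$ consists of the epimorphisms with kernel in $\tC$. The
class $I\cof$ consists of the monomorphisms with cokernel in $\dgF$. Every
complex in $\dgF$ is a summand of a transfinite extension of spheres
$S^n(G)$.
\end{proposition}

\begin{proof}
Let $p\in I\inj$ have kernel $C$. Lifting $C\to0$ against the maps
$S^{n-1}(G)\to D^n(G)$ shows that $\Hom(G,C)$ is exact, so $C\in\tC$ by
Lemma~\ref{lem-tC}. For the converse, observe that $S^n(F)\in\dgF$ for all
$F\in\cF$, because $\Hom(F,C)$ is exact for $C\in\tC$. Also
$D^n(G)\in\dgF$, being contractible. So the maps in $I$ are monomorphisms
with cokernel in $\dgF$, and by Lemma~\ref{lem-lift} every epimorphism with
kernel in $\tC$ lies in $I\inj$.

Lemma~\ref{lem-lift} now shows that monomorphisms with cokernel in $\dgF$
lie in $I\cof$. Conversely, let $i\in I\cof$ have cokernel $Y$. By
Fact~\ref{fact-recognition}(1), $i$ is a monomorphism and $Y$ is a summand of
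a transfinite extension of spheres and disks on $G$. Each disk is an
extension of two spheres, so spheres suffice. In particular $Y$ has terms in
$\cF$. The map $0\to Y$ is a pushout of $i$ and so lies in $I\cof$. For
$C\in\tC$ the map $\Sigma^{-1}\Cone(1_C)\to C$ lies in $I\inj$, so every map
$Y\to C$ lifts along it and is null-homotopic. Thus $Y\in\dgF$. The last
assertion is the case of $i\colon0\to Y$.
\end{proof}

\begin{corollary}\label{cor-dgF}
The class $\dgF$ is closed under summands and transfinite extensions. It
contains $\tF$ and all bounded below complexes with terms in $\cF$.
\end{corollary}

\begin{proof}
Closure under summands is clear, and closure under transfinite extensions
holds because $I\cof$ is closed under transfinite compositions. We saw that
$\dgF$ contains the spheres on objects of $\cF$. A bounded below complex is a
transfinite extension of the spheres on its terms. An exact complex $Y$ is an
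extension of $\bigoplus_nS^n(Z_{n-1}Y)$ by $\bigoplus_nS^n(Z_nY)$.
\end{proof}

\begin{theorem}\label{thm-model}
The sets $I$ and $J$ cofibrantly generate a model structure on $\Ch(\cG)$
whose weak equivalences are the homology isomorphisms. Its cofibrations are
the monomorphisms with cokernel in $\dgF$, and its trivial fibrations are the
epimorphisms with kernel in $\tC$.

If every exact complex in $\dgF$ belongs to $\tF$, then the trivial
cofibrations are the monomorphisms with cokernel in $\tF$, and the fibrations
are the epimorphisms with kernel in $\dgC$.
\end{theorem}

\begin{proof}
We check Fact~\ref{fact-recognition}(2). By Corollary~\ref{cor-dgF}, the maps
in $J$ are monomorphisms whose cokernels are exact and lie in $\dgF$. Since
direct limits are exact, $J\cell\subseteq W\cap I\cof$. It follows that
$I\inj\subseteq J\inj$, and $I\inj\subseteq W$ by Proposition~\ref{prop-I}.

Let $p\in W\cap J\inj$. Then $p$ is an epimorphism whose kernel $C$ is exact
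and has terms in $\cC$. As $C\to0$ is in $J\inj$, every map $\Sigma^nP\to C$
is null-homotopic. Lemmas~\ref{lem-key} and~\ref{lem-tC} give $C\in\tC$, so
$p\in I\inj$. The model structure therefore exists, and
Proposition~\ref{prop-I} describes its cofibrations and trivial fibrations.

Under the extra hypothesis, Corollary~\ref{cor-dgF} shows that $\tF$ is
precisely the class of exact complexes in $\dgF$. This identifies the trivial
cofibrations. By Lemma~\ref{lem-lift}, epimorphisms with kernel in $\dgC$ are
then fibrations. Conversely, a fibration is an epimorphism whose kernel $C$
is fibrant and has terms in $\cC$. For $Y\in\tF$ the map $Y\to\Cone(1_Y)$ is
a trivial cofibration, so every map $Y\to C$ extends along it and is
null-homotopic. Thus $C\in\dgC$.
\end{proof}

\section{Monoidal model structures}\label{sec-monoidal}

In this section $\cG$ is closed symmetric monoidal, and hence so is
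$\Ch(\cG)$. We assume that $\cF$ contains the unit and is closed under tensor
products, and that $F\otimes-$ is exact for all $F\in\cF$.

A monomorphism $A\to B$ with cokernel $F\in\cF$ stays a monomorphism after
tensoring with any object $M$. To see this, write $M=L/N$ with $L$ a sum of
copies of $G$. Both $L\otimes A\to L\otimes B$ and
$N\otimes F\to L\otimes F$ are monomorphisms, and the snake lemma gives the
claim. Consequently a monomorphism of complexes whose cokernel has terms in
$\cF$ stays a monomorphism after tensoring with any complex.

\begin{lemma}\label{lem-tensor}
Let $Y\in\dgF$. If $E$ is exact, then so is $Y\otimes E$. If $E\in\dgF$, then
$Y\otimes E\in\dgF$.
\end{lemma}

\begin{proof}
The functor $-\otimes E$ preserves colimits. By Proposition~\ref{prop-I} and
the remark above, $Y\otimes E$ is therefore a summand of a transfinite
extension of shifts of $G\otimes E$. If $E$ is exact, then $G\otimes E$ is
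exact, and so is $Y\otimes E$. If $E\in\dgF$, then $G\otimes E$ is in turn a
summand of a transfinite extension of spheres on $G\otimes G\in\cF$, and
Corollary~\ref{cor-dgF} applies.
\end{proof}

\begin{theorem}\label{thm-monoidal}
The model structure of Theorem~\ref{thm-model} is monoidal.
\end{theorem}

\begin{proof}
The unit is cofibrant, so only the pushout-product axiom of
\cite[Definition~4.2.6]{Ho99} needs proof. Let $i\colon A\to B$ and
$i'\colon A'\to B'$ be cofibrations with cokernels $Y$ and $Y'$, and let
$Q\to B\otimes B'$ be their pushout-product. It is the middle map of a
morphism of short exact sequences
\[
\begin{array}{ccccccccc}
0&\to&A\otimes B'&\to&Q&\to&Y\otimes A'&\to&0\\
&&\|&&\downarrow&&\downarrow\\
0&\to&A\otimes B'&\to&B\otimes B'&\to&Y\otimes B'&\to&0.
\end{array}
\]
The right-hand map is a monomorphism with cokernel $Y\otimes Y'$, hence so is
the middle one. By Lemma~\ref{lem-tensor} this cokernel lies in $\dgF$, and
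it is exact if $Y$ or $Y'$ is.
\end{proof}

\section{Chain complexes of quasi-coherent sheaves}\label{sec-qco}

Let $X$ be a quasi-compact semi-separated scheme. Thus $X$ has a basis $\cV$
of affine open sets that is closed under finite intersections. The category
$\cG=\Qco(X)$ is a closed symmetric monoidal Grothendieck category (see
\cite[Appendix~B]{TT}). Kernels, colimits and tensor products are computed on
the sections over affine open sets. Below, ``sheaf'' means quasi-coherent
sheaf.

Let $\cF$ be the class of flat sheaves, so that $\cC$ is the class of
cotorsion sheaves. The members of $\tF$, $\tC$, $\dgF$ and $\dgC$ are called
\emph{flat}, \emph{cotorsion}, \emph{dg-flat} and \emph{dg-cotorsion}
complexes. As for modules, $\cF$ is closed under extensions, summands, direct
limits, tensor products, and kernels of epimorphisms between its members. It
contains $\cO_X$. We must find a test generator and show that exact dg-flat
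complexes are flat.

\subsection{A flat test generator}

The first lemma goes back to Alonso, Jerem\'{\i}as and Lipman
\cite[Proposition~1.1]{AJL}; see also Murfet \cite{Mu}. We give a version of
their \v{C}ech argument. Another short proof, due to Neeman, is in
\cite[Appendix~A]{EP}.

\begin{lemma}\label{lem-enough}
Every sheaf $M$ is a quotient of a flat sheaf.
\end{lemma}

\begin{proof}
Cover $X$ by $U_1,\dots,U_r\in\cV$. For
$\emptyset\neq\sigma\subseteq\{1,\dots,r\}$ let
$j_\sigma\colon U_\sigma=\bigcap_{i\in\sigma}U_i\to X$ be the inclusion, an
affine morphism. For an $\cO(U_\sigma)$-module $N$ and $V\in\cV$ we have
\[
(j_{\sigma*}\widetilde N)(V)=\cO(U_\sigma\cap V)\otimes_{\cO(U_\sigma)}N.
\]
So $N\mapsto j_{\sigma*}\widetilde N$ is exact and takes free modules to flat
sheaves.

Let $L^\sigma\to M(U_\sigma)$ be the canonical free resolution: take the free
module on the underlying set, then the free module on the underlying set of
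the kernel, and so on. It is functorial in the pair (ring, module).
Alternating sums of restriction maps therefore make the
$j_{\sigma*}\widetilde{L^\sigma}$ into a double complex with $r$ columns,
which resolve the terms of the \v{C}ech resolution of $M$
\cite[Lemma~III.4.2]{Ha}. The total complex $Q$ has flat terms, vanishes in
degrees $\leq-r$, and has $M$ in degree $0$ as its only homology. The exact
sequence
\[
0\to Z_0Q\to Q_0\to Q_{-1}\to\cdots\to Q_{1-r}\to0
\]
shows that $Z_0Q$ is flat, and $Z_0Q$ maps onto $H_0Q\cong M$.
\end{proof}

The next lemma is due to Enochs and Estrada \cite{EE}, and for modules to
Bican, El Bashir and Enochs \cite{BEE}. Fix an infinite cardinal $\kappa$
bounding the number of affine open sets $U\subseteq X$ and the cardinalities
of the rings $\cO(U)$. Call a sheaf $F$ \emph{$\kappa$-small} if
$|F(U)|\leq\kappa$ for all such $U$. Up to isomorphism these sheaves form a
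set.

\begin{lemma}\label{lem-small}
Every flat sheaf $F\neq0$ has a $\kappa$-small subsheaf $F'\neq0$ such that
$F'$ and $F/F'$ are flat.
\end{lemma}

\begin{proof}
Starting from one nonzero section, we enlarge a family of subsets
$F'(U)\subseteq F(U)$, for $U$ affine, until the following hold.
\begin{enumerate}
\item The $F'(U)$ are submodules, and are stable under restriction.
\item For $f\in\cO(U)$ and $s\in F'(U_f)$, some $f^ms$ is the restriction of
an element of $F'(U)$.
\item A finite system of $\cO(U)$-linear equations with right-hand sides in
$F'(U)$ has a solution in $F'(U)$ if it has one in $F(U)$.
\end{enumerate}
Each instance of these requirements involves finitely many sections and can
be met by adding finitely many sections of $F$. If we have at most $\kappa$
sections, there are at most $\kappa$ instances. Meet them all, repeat
countably many times, and take the union. The result satisfies (1)--(3) and
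has at most $\kappa$ elements.

By (1) and (2), $F'(U)_f=F'(U_f)$ inside $F(U)_f=F(U_f)$. The intersection of
two affine open sets is covered by open sets distinguished in both, so the
sheaves $\widetilde{F'(U)}$ glue to a quasi-coherent subsheaf
$F'\subseteq F$. Condition (3) says that $F'(U)$ is pure in $F(U)$. A pure
submodule of a flat module is flat and has flat quotient \cite[\S4J]{La}.
\end{proof}

\begin{proposition}\label{prop-generator}
The class of flat sheaves has a test generator.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem-enough} some flat sheaf maps onto a generator, and is then
itself a generator. Let $G$ be its direct sum with one copy of each
$\kappa$-small flat sheaf.

Let $F$ be flat. Build a chain of subsheaves $F_\alpha$, with $F_0=0$ and
each $F/F_\alpha$ flat, by applying Lemma~\ref{lem-small} to $F/F_\alpha$ at
successor steps and taking unions at limit steps. Flatness of $F/F_\alpha$
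survives the limit steps because $\cF$ is closed under direct limits. The
chain grows strictly until it reaches $F$, and each $F_{\alpha+1}/F_\alpha$
is a summand of $G$.

We finish with the argument of Eklof's lemma \cite{ET}. Suppose that
$\Ext^1(G,C)=0$, let $0\to C\to N\to F\to0$ be exact, and let
$N_\alpha\subseteq N$ be the preimage of $F_\alpha$. Since
$\Ext^1(N_{\alpha+1}/N_\alpha,C)=0$, every map $N_\alpha\to C$ extends to
$N_{\alpha+1}$. By transfinite induction the identity of $N_0=C$ extends to
$N$. Thus $\Ext^1(F,C)=0$.
\end{proof}

The results of Sections~\ref{sec-model} and~\ref{sec-monoidal} now apply to
flat sheaves.

\subsection{Cycles of exact dg-flat complexes}

\begin{proposition}\label{prop-exact}
Every exact dg-flat complex $Y$ is a flat complex.
\end{proposition}

\begin{proof}
Let $M$ be a sheaf and $L\to S^0(M)$ a left resolution by flat sheaves. The
cone $E$ of this map is exact, and $L$ is dg-flat by
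Corollary~\ref{cor-dgF}. By Lemma~\ref{lem-tensor}, $Y\otimes E$ is exact
because $Y$ is dg-flat, and $Y\otimes L$ is exact because $Y$ is exact. Hence
$Y\otimes M$ is exact.

Let $j\colon U\to X$ be a member of $\cV$ and $N$ an $\cO(U)$-module. Taking
$M=j_*\widetilde N$ shows that $Y(U)\otimes N$ is exact. Since
$\cdots\to Y_{n+2}(U)\to Y_{n+1}(U)$ is a flat resolution of $Z_nY(U)$, we
get
\[
\Tor_1^{\cO(U)}(Z_nY(U),N)\cong H_{n+2}(Y(U)\otimes N)=0.
\]
So $Z_nY$ is flat.
\end{proof}

\subsection{The main theorem}

\begin{theorem}[Gillespie]\label{thm-main}
For a quasi-compact semi-separated scheme $X$, the category $\Ch(\Qco(X))$
has a cofibrantly generated model structure in which
\begin{enumerate}
\item the weak equivalences are the homology isomorphisms;
\item the cofibrations are the monomorphisms with dg-flat cokernel, and the
trivial cofibrations are those with cokernel a flat complex;
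\item the fibrations are the epimorphisms with dg-cotorsion kernel, and the
trivial fibrations are those with kernel a cotorsion complex.
\end{enumerate}
It is monoidal for the usual tensor product of complexes.
\end{theorem}

\begin{proof}
Propositions~\ref{prop-generator} and~\ref{prop-exact} verify the hypotheses
of Theorem~\ref{thm-model}, which gives the model structure and (1)--(3). It
is monoidal by Theorem~\ref{thm-monoidal}.
\end{proof}

\section{Other applications}\label{sec-other}

The proof did not use K-injective resolutions, and it produces them. Let
$\cG$ be any Grothendieck category with generator $U$, and take $\cF=\cG$. By
Baer's criterion, $\bigoplus_{N\subseteq U}U/N$ is a test generator.
Complexes in $\tC$ are contractible, so $\dgF$ contains every complex, and
Theorem~\ref{thm-model} gives the injective model structure.

For the class of projective modules over a ring $R$, the module $R$ is a test
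generator and $\tC$ is the class of exact complexes. An exact complex in
$\dgF$ is then contractible, so it has projective cycles. We obtain the
projective model structure, which is monoidal when $R$ is commutative.

Finally, let $\cF$ be a Kaplansky class in the sense of \cite{Gi06} that
contains a generator and is closed under extensions, summands and direct
limits. The Kaplansky property can replace Lemma~\ref{lem-small} in the proof
of Proposition~\ref{prop-generator}, so $\cF$ has a test generator. For such
classes, Theorems~\ref{thm-model} and~\ref{thm-monoidal} recover the model
structures of \cite[Theorems~4.12 and~5.1]{Gi06}, with different generating
sets.

\end{document}
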